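\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Biharmonic representatives of $\pi_2(\s^2)$ and $\pi_3(\s^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the stress-energy tensor of the bienergy, we prove that, for the round metrics, every homotopy class of maps from $\s^3$ to $\s^2$, and from $\s^2$ to $\s^2$, contains a smooth biharmonic map which is not harmonic. In the first case, harmonic representatives are known only when the Hopf invariant is a square, up to sign. In the second, this disproves the suggestion that biharmonic maps from the two-sphere are weakly conformal.
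\end{abstract}

\maketitle

\section{Introduction}

Varying the metric of the domain in a variational problem for maps produces a symmetric tensor which is divergence free along solutions. Baird and Eells \cite{BE} developed this principle of Hilbert for harmonic maps. It also applies to the \emph{bienergy}
$$
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g
$$
of a map $\phi:(M,g)\to(N,h)$ with tension field $\tau(\phi)$. The critical points of $E_2$, called \emph{biharmonic} maps, are the solutions of
$$
\tau_2(\phi)=\trace\nabla^2\tau(\phi)-\trace R^N(d\phi,\tau(\phi))d\phi=0,
$$
and those which are not harmonic are called \emph{proper}. Jiang \cite{J} found that
\begin{align*}
S_2(X,Y)={}&\Big(\frac12|\tau(\phi)|^2+\langle d\phi,\nabla\tau(\phi)\rangle\Big)\langle X,Y\rangle\\
&-\langle d\phi(X),\nabla_Y\tau(\phi)\rangle-\langle d\phi(Y),\nabla_X\tau(\phi)\rangle
\end{align*}
satisfies $\Div S_2=-\langle\tau_2(\phi),d\phi\rangle$. Loubeau, Montaldo and Oniciuc \cite{LMO} derived $S_2$ from metric variations, and constructed biharmonic submersions by working with $\Div S_2=0$ in place of $\tau_2(\phi)=0$. We apply their idea to the existence of biharmonic maps in a given homotopy class, a problem raised for higher order energies by Eells and Lemaire \cite{EL}.

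A basic test case between round spheres is $\pi_3(\s^2)$. Composing the Hopf fibration with rational maps gives harmonic maps of Hopf invariant $\pm d^2$. To our knowledge, no harmonic or biharmonic representative was known for any other value. Smith's Hopf construction \cite{S}, with positive winding numbers $k$ and $l$, has Hopf invariant $\pm kl$. However, it yields a harmonic map only for $k=l$, unless the metric is deformed \cite{ER}. Minimizing $E_2$ does not help, since its infimum is zero (Remark~\ref{rem:inf}). Theorem~\ref{thm:pi3} shows that every class of $\pi_3(\s^2)$ nevertheless contains a proper biharmonic map.

For $\pi_2(\s^2)$, harmonic representatives are plentiful, and the question is whether there are any other biharmonic maps. Wang, Ou and Yang \cite{WOY} studied rotationally symmetric maps between two-spheres and found proper examples only on parts of the sphere. They suggested that every biharmonic map from $\s^2$ might be weakly conformal. For the target $\s^2$, such a map would be harmonic. Theorem~\ref{thm:pi2} gives proper biharmonic maps $\s^2\to\s^2$ of every degree.

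The reduction of the biharmonic equation to an ordinary differential system is standard \cite{MR,MOR,WOY}. Gastel and Zorn \cite{GZ} obtained equivariant critical points of the extrinsic bienergy, which is a different functional. Our existence proofs use two-parameter shooting, in the tradition of Wa\.zewski \cite{W} and McLeod and Serrin \cite{MS}. The sign information needed for the shooting comes from $S_2$. On $\s^2$, the conservation law makes a certain quotient monotone (Section~\ref{sec:two}). On $\s^3$, tested against a suitable vector field, it becomes a linear second order equation (Proposition~\ref{prop:Z}), whose positive solutions force the map to be a submersion away from two circles.

\medskip
\noindent\emph{Conventions.} Spheres have radius one, $k\ge l\ge1$ are integers, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A prime denotes $d/dt$. The letters $c$ and $C$ stand for positive constants depending only on $k$ and $l$, unless a single solution is under discussion.

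\section{The conservation law for equivariant maps}

We treat both domains at once. On $\s^2$ minus the poles, write $g=\omega(dt^2+d\theta^2)$, $t\in\R$, and put
$$
\omega=\cosh^{-2}t,\qquad \vartheta=k\theta,\qquad q=k^2,\qquad l=k.
$$
On $\s^3$ minus two circles, write a point as $(\sqrt x\,e^{i\theta_1},\sqrt{1-x}\,e^{i\theta_2})$, with $x=(1+e^{-2t})^{-1}$. Then $g=\omega\,dt^2+x\,d\theta_1^2+(1-x)\,d\theta_2^2$, where we put
$$
\omega=x(1-x)=\tfrac14\cosh^{-2}t,\qquad \vartheta=k\theta_1+l\theta_2,\qquad q=k^2(1-x)+l^2x.
$$
In both cases $\vartheta$ is harmonic, $\langle d\vartheta,dt\rangle=0$ and $|d\vartheta|^2=q/\omega$, and $\trace\nabla df=f''/\omega$ for $f=f(t)$. To a \emph{profile} $\alpha:\R\to\R$ we associate the map
$$
\phi_\alpha=(\sin\alpha\;e^{i\vartheta},\cos\alpha)\in\s^2 .
$$
Suppose $\alpha(-\infty)=0$. If $\alpha(+\infty)=0$, then $\phi_\alpha$ is null-homotopic. If $\alpha(+\infty)=\pi$, it has degree $\pm k$, respectively Hopf invariant $\pm kl$. Indeed, linear interpolation deforms $\alpha$ to $2\arctan e^t$, which gives the identity, respectively a Hopf fibration, composed with multiplication of the angles by $k$ and $l$. Composing with a reflection of the domain changes the sign and preserves biharmonicity.

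\begin{proposition}\label{prop:system}
The map $\phi_\alpha$ is biharmonic if and only if there is a function $\chi$ such that
\begin{equation}\label{eq:system}
\alpha''=q\sin\alpha\cos\alpha-\omega\chi,\qquad \chi''=q\cos(2\alpha)\,\chi .
\end{equation}
It is then proper if and only if $\chi\not\equiv0$. Moreover, $K=S_2(\partial_t,\partial_t)$ is given by
\begin{equation}\label{eq:K}
K=\alpha'\chi'-q\chi\sin\alpha\cos\alpha+\tfrac12\omega\chi^2=\alpha'\chi'-\alpha''\chi-\tfrac12\omega\chi^2,
\end{equation}
and the conservation law $\Div S_2(\partial_t)=0$ reads
\begin{equation}\label{eq:law}
K'=\tfrac12\omega'\chi^2-q'\chi\sin\alpha\cos\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Consider the orthonormal frame $e_1=(\cos\alpha\,e^{i\vartheta},-\sin\alpha)$, $e_2=(ie^{i\vartheta},0)$ along $\phi=\phi_\alpha$. We have
$$
d\phi=\alpha'dt\,e_1+\sin\alpha\,d\vartheta\,e_2,\qquad
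\nabla e_1=\cos\alpha\,d\vartheta\,e_2,\qquad
\nabla e_2=-\cos\alpha\,d\vartheta\,e_1 .
$$
Hence $\tau(\phi)=-\chi e_1$, with $\chi$ defined by the first equation of \eqref{eq:system}, and
$$
\tau_2(\phi)=-\omega^{-1}\big(\chi''-q\cos(2\alpha)\chi\big)e_1 .
$$
Also $\omega\langle d\phi,\nabla\tau(\phi)\rangle=-\alpha'\chi'-q\chi\sin\alpha\cos\alpha$, which gives \eqref{eq:K}. Differentiating,
$$
K'-\tfrac12\omega'\chi^2+q'\chi\sin\alpha\cos\alpha
=\alpha'\big(\chi''-q\cos(2\alpha)\chi\big)=\omega\Div S_2(\partial_t). \qedhere
$$
\end{proof}

We shall shoot from $t=-\infty$ with two parameters $A$ and $b$, writing
$$
\alpha=Aa,\qquad \chi=Abu .
$$
Then \eqref{eq:system} follows from
\begin{equation}\label{eq:ivp}
a''=q\,\frac{\sin2\alpha}{2\alpha}\,a-b\,\omega u,\qquad u''=q\cos(2\alpha)\,u,
\end{equation}
a system which also makes sense for $A=0$ or $b=0$. Put
$$
\alpha_*(t)=2\arctan(e^{kt}/2).
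$$

\begin{lemma}\label{lem:ivp}
For each $(A,b)$, the system \eqref{eq:ivp} has a unique solution on $\R$ such that $e^{-kt}a$ and $e^{-kt}u$ tend to $1$ at $-\infty$. Furthermore:
\begin{itemize}
\item[a)] $e^{-kt}a$ and $e^{-kt}u$ depend continuously on $(A,b)$, in $C^2$ on each half-line $(-\infty,L]$.
\item[b)] Let $A\to+\infty$ with $b$ bounded, and put $T=\frac1k\log A$. Then $\alpha(\cdot-T)\to\alpha_*$ and $Au(\cdot-T)\to\sin\alpha_*$, in $C^1$ on each half-line $(-\infty,L]$.
\item[c)] If a solution of \eqref{eq:system} tends to $(0,0)$ at $-\infty$, and to $(0,0)$ or $(\pi,0)$ at $+\infty$, then $\phi_\alpha$ extends to a smooth biharmonic map of the whole sphere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=e^t$ and $U=r^{-k}(a,u)$. The functions $\omega$ and $q-k^2$ are smooth functions of $r^2$ vanishing at $0$. Likewise, $\frac{\sin2\alpha}{2\alpha}-1$ and $\cos2\alpha-1$ are smooth functions of $\alpha^2$ vanishing at $0$. So \eqref{eq:ivp} becomes
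\begin{equation}\label{eq:radial}
U_{rr}+\frac{2k+1}{r}U_r=F(r^2,U),
\end{equation}
where $F$ is smooth in its arguments and in the parameters. The bounded solutions are those of
$$
U(r)=U(0)+\frac1{2k}\int_0^r\big(1-(s/r)^{2k}\big)F(s^2,U(s))\,s\,ds .
$$
The contraction principle gives local existence, uniqueness and continuous dependence. Solutions are global because the right-hand side of \eqref{eq:ivp} grows at most linearly. This proves a).

The translates in b) solve the same problem with $A=1$ and coefficients $\omega(\cdot-T)$, $q(\cdot-T)$. These coefficients depend smoothly on $e^{-2T}$ and reduce to $0$ and $k^2$ when $e^{-2T}=0$. The limiting problem has the solution $(\alpha_*,\sin\alpha_*)$, so b) follows from continuous dependence.

For c), the pair $P=(\alpha,\chi)$ satisfies $P''=k^2P+o(|P|)$ near $-\infty$. By the maximum principle, $P=O(e^{(k-\varepsilon)t})$ for every $\varepsilon>0$. Now $U=r^{-k}P$ solves an equation of the form \eqref{eq:radial}, with $U=O(r^{-\varepsilon})$ and $F=O(r^{-3\varepsilon})$. The left-hand side of \eqref{eq:radial} is the radial Laplacian of $\R^{2k+2}$. Hence the singularity is removable and, by elliptic regularity, $U$ is a smooth function of $r^2$.

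It follows that $r^{-k}\sin\alpha$ and $\cos\alpha$ are smooth functions of $r^2$. As $re^{i\theta}$, respectively $re^{i\theta_1}$, is a smooth coordinate transverse to $\{r=0\}$, the map extends smoothly there. The end $t=+\infty$ is treated in the same way, with $l$ in place of $k$. The equation $\tau_2=0$ extends by continuity.
\end{proof}

Each solution will be followed until the first time $\sigma$ at which one of three functions, positive near $-\infty$, vanishes. We call this exit \emph{strict} if one of them takes negative values immediately after $\sigma$. If all exits are strict, then $\sigma$ depends continuously on $(A,b)$. The topological input is the following.

\begin{lemma}\label{lem:top}
Let $p_1,p_2,p_3\ge0$ be continuous functions on a rectangle, with $p_1p_2p_3=0$. Suppose the boundary consists of four consecutive closed arcs, possibly reduced to points, on which, respectively,
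$$
p_1>0,\qquad p_1+p_2>0,\qquad p_2p_3>0,\qquad p_1+p_3>0 .
$$
Then $p_1,p_2,p_3$ have a common zero.
\end{lemma}

\begin{proof}
Consider the map $(p_1-p_2p_3,\;p_3-p_2)$ into $\R^2$. Its first component vanishes only where $p_1=p_2p_3=0$. It sends the first arc into the right half-plane and the third into the left half-plane. It misses the closed upper half of the vertical axis on the second arc, and the closed lower half on the fourth. So its winding number is $\pm1$, and it has a zero. At this point $p_1=p_2=p_3=0$.
\end{proof}

\section{Maps from the two-sphere}\label{sec:two}

Here $q=k^2$ and $\omega=\cosh^{-2}t$. We work on $t\le0$, where $0\le\omega'\le2\omega$, and with $A,b\ge0$. The conservation law \eqref{eq:law} gives $K=\frac12\int_{-\infty}^t\omega'\chi^2$. By \eqref{eq:K}, after division by $A^2b$,
\begin{equation}\label{eq:wronskian}
a'u'-a''u=\frac b2\Big(\omega u^2+\int_{-\infty}^t\omega'u^2\Big).
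\end{equation}
By continuity, this also holds when $Ab=0$. Thus, as long as $u>0$,
\begin{equation}\label{eq:monotone}
\Big(\frac{a'}u\Big)'\le-\frac b2\,\omega,\qquad \frac{a'}u\le k-\frac b2\int_{-\infty}^t\omega .
\end{equation}
In particular, $a'$ changes sign at most once. For $b=0$ we have $\alpha=2\arctan(Ae^{kt}/2)$ and $a'=ku>0$. For $A=0$ we have $u=e^{kt}$.

We look for two kinds of solutions, and accordingly define
\begin{align*}
\text{even case:}\quad &P_2=a', && P_3=u';\\
\text{odd case:}\quad &P_2=\max\{a',\,\alpha-\pi/2\}, && P_3=u .
\end{align*}
Let $\sigma$ be the largest $t\le0$ such that $P_2,P_3>0$ on $(-\infty,t)$, and put
$$
p_1=-\sigma,\qquad p_2=P_2(\sigma),\qquad p_3=P_3(\sigma).
$$
Before $\sigma$ we have $u>0$. By \eqref{eq:monotone}, we also have $\alpha\ge0$ there.

As in the Bogomolny factorization of the energy, we introduce
$$
\eta=k\sin\alpha-\alpha',\qquad D=k\cos\alpha-\frac{u'}u .
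$$
Both tend to $0$ at $-\infty$, and \eqref{eq:ivp} gives
\begin{equation}\label{eq:bogomolny}
\eta'=-k\cos\alpha\;\eta+\omega\chi,\qquad
D'=D^2-2k\cos\alpha\;D+k\eta\sin\alpha .
\end{equation}
Using integrating factors, we obtain successively, on $(-\infty,\sigma)$,
\begin{equation}\label{eq:signs}
\eta\ge0,\qquad \alpha\le2\arctan(Ae^{kt}/2)<\pi,\qquad D\ge0 .
\end{equation}

\begin{lemma}\label{lem:cont}
The functions $p_1,p_2,p_3$ are continuous in $(A,b)$.
\end{lemma}

\begin{proof}
It suffices to check that exits with $\sigma<0$ are strict. Zeros of $u$ are simple, so we may assume $u(\sigma)>0$.

If $p_2=0$, then $a'(\sigma)\le0$, so $b>0$. By \eqref{eq:monotone}, $a'<0$ just after $\sigma$, and therefore $P_2<0$ there.

The remaining possibility is the even case with $u'(\sigma)=0$ and $a'(\sigma)>0$. Then $A>0$. The inequalities $D\ge0$ and $u''(\sigma)\le0$ give $\pi/4\le\alpha(\sigma)\le\pi/2$. So $\cos2\alpha<0$ just after $\sigma$, and hence $u'<0$ there.
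\end{proof}

The next lemma rules out concentration at the pole.

\begin{lemma}\label{lem:bound}
There is $A_1>0$ such that $p_1=p_2=0$ implies $A<A_1$, for all $b\ge0$.
\end{lemma}

\begin{proof}
Assume $A>0$ and $p_1=p_2=0$. Let $t_1$ be the largest $t\le0$ such that $\alpha<\pi/2$ on $(-\infty,t)$. Then $a'>0$ on $(-\infty,t_1)$. We claim that
\begin{equation}\label{eq:t1}
t_1\ge-C .
\end{equation}
Granting this, \eqref{eq:monotone} gives $b\le C$. If $A$ were large, Lemma~\ref{lem:ivp}~b) would then make $\alpha$ reach $\pi/2$ before $t_1$. So \eqref{eq:t1} implies the lemma.

In the even case, $u'>0$ and $D\ge0$ give $t_1=0$. Consider the odd case, with $t_1\le-3$. Since $P_2>0$ and $a'$ changes sign at most once, $\alpha\ge\pi/2$ on $[t_1,0]$. Then $p_2=0$ gives $\alpha(0)=\pi/2$ and $\alpha'(0)\le0$, so that $\eta(0)\ge k$. On $[t_1,0)$, \eqref{eq:bogomolny} yields $D'\ge D^2+k\eta\sin\alpha$. As $D$ is finite on this interval,
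$$
D(t)\le1/|t| .
$$
Consequently,
$$
k^2\int_{t_1}^{-1}\sin^2\alpha=k\int_{t_1}^{-1}(\alpha'+\eta)\sin\alpha\le k+D(-1)\le k+1 .
$$
Put $J(t)=\exp\big(-k\int_{t_1}^t\cos\alpha\big)$. Since $0\le1+\cos\alpha\le\sin^2\alpha$ on $[t_1,0]$, we get
\begin{equation}\label{eq:J}
c\,e^{k(t-t_1)}\le J(t)\le e^{k(t-t_1)},\qquad t_1\le t\le0 .
\end{equation}

Let $f=\omega\chi$ and $\gamma=\eta(t_1)+f(t_1)$. From $D\ge0$ we have $\chi\le\chi(t_1)/J$. Since $k\ge1$, it follows that
$$
(\eta/J)'=f/J\le f(t_1)\,e^{2(t-t_1)}J^{-2}\le C\gamma .
$$
Integrating,
\begin{equation}\label{eq:lower}
k\le\eta(0)\le C\gamma\,|t_1|\,e^{k|t_1|}.
\end{equation}

On the other hand, consider the interval $[t_1,t_1+1]$. There $\sin\alpha\ge c$, because $\alpha\ge\pi/2$ and $\alpha'\le k\sin\alpha$. Also $f\ge cf(t_1)$, because $\omega'\ge0$ and $u'/u\ge-k-1$. The inequalities $\eta'\ge f$ and $D'\ge k\eta\sin\alpha$ then give $D(t_1+1)\ge c\gamma$. By \eqref{eq:bogomolny}, $D/J^2$ is nondecreasing, so \eqref{eq:J} implies
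$$
1\ge D(-1)\ge c\gamma\,e^{2k|t_1|}.
$$
Together with \eqref{eq:lower}, this gives $e^{k|t_1|}\le C|t_1|$, which proves \eqref{eq:t1}.
\end{proof}

We can now close the shooting argument.

\begin{theorem}\label{thm:pi2}
Every homotopy class of maps $\s^2\to\s^2$ contains a smooth proper biharmonic map. More precisely, for each $k\ge1$ there are two such maps of the form $\phi_\alpha$: one of degree $0$, with $\alpha(-t)=\alpha(t)$, and one of degree $\pm k$, with $\alpha(-t)=\pi-\alpha(t)$.
\end{theorem}

\begin{proof}
Choose $t_*<0$ with $A_1e^{kt_*}<\pi/2$, and $b_1>2k\big/\int_{-\infty}^{t_*}\omega$. We check the hypotheses of Lemma~\ref{lem:top} on $[0,A_1]\times[0,b_1]$.

On the side $b=b_1$ we have $p_1>0$. Indeed, if $\sigma>t_*$, then $\alpha(t_*)<\pi/2$ by \eqref{eq:signs} and $a'(t_*)<0$ by \eqref{eq:monotone}, contradicting $P_2(t_*)>0$. On the side $A=A_1$, Lemma~\ref{lem:bound} gives $p_1+p_2>0$. On the side $b=0$ we have $p_2>0$, and on the side $A=0$ we have $p_3>0$. As the four arcs we take
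$$
\{b=b_1\},\qquad \{A=A_1\}\cup\{b=0\},\qquad \{(0,0)\},\qquad \{A=0\}.
$$
We obtain a point where $p_1=p_2=p_3=0$. At this point $A>0$ and $b>0$, so $\chi\not\equiv0$.

In the even case, $\alpha'(0)=\chi'(0)=0$. By uniqueness for the Cauchy problem, $\alpha$ and $\chi$ are even, and so tend to $0$ at both ends.

In the odd case, $u(0)=0$, and \eqref{eq:wronskian} gives $a'(0)u'(0)>0$. Thus $a'(0)\neq0$, and $p_2=0$ forces $\alpha(0)=\pi/2$. The pair $(\pi-\alpha(-t),-\chi(-t))$ solves \eqref{eq:system} with the same Cauchy data at $0$ as $(\alpha,\chi)$, so the two coincide. Hence $(\alpha,\chi)\to(\pi,0)$ at $+\infty$.

In both cases, Lemma~\ref{lem:ivp}~c) completes the proof.
\end{proof}

\section{Maps from the three-sphere}

Assume now that $k>l\ge1$, and put
$$
\delta=k^2-l^2,\qquad \kappa=\sqrt q,\qquad \Omega=\frac{\omega}{\kappa^3},\qquad V=\delta\kappa\,\Omega'.
$$
Since $x'=2\omega$, we have $q'=-2\delta\omega$ and $(1/\kappa)'=\delta\Omega$. Explicitly,
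$$
V=\frac{2\delta\omega}{q^2}\Big((1-2x)q+\frac32\,\delta x(1-x)\Big).
$$
The last factor is a quadratic polynomial in $x$, equal to $k^2$ at $x=0$ and to $-l^2$ at $x=1$. Therefore there is $t_0$ such that $V>0$ for $t<t_0$ and $V<0$ for $t>t_0$. Moreover, $V\le-ce^{-2t}$ for large $t$.

There is no longer a reflection symmetry, and the right-hand side of \eqref{eq:law} has no evident sign. The remedy is to test $S_2$ against the vector field $\kappa^{-1}\partial_t$.

\begin{proposition}\label{prop:Z}
Let $(\alpha,\chi)$ solve \eqref{eq:system}, and put
$$
Z=\frac{2\delta}{\kappa}\,\alpha'-\kappa\chi,\qquad \E=\frac{(\alpha')^2}{q}-\sin^2\alpha .
$$
Then
\begin{align}
Z''&=\big(q\cos2\alpha+V\big)Z,\label{eq:Z}\\
\E'&=\frac{2\omega\alpha'}{q^2}(\delta\alpha'-q\chi)=\frac{\kappa\Omega}{2\delta}\big(Z^2-q\chi^2\big).\label{eq:E}
\end{align}
\end{proposition}

\begin{proof}
Write $\rho=1/\kappa$, and consider
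$$
\widetilde K=S_2(\rho\partial_t,\partial_t)+\rho'\langle d\phi(\partial_t),\tau(\phi)\rangle=\rho K-\rho'\alpha'\chi .
$$
By \eqref{eq:system}, \eqref{eq:K} and \eqref{eq:law},
$$
\widetilde K'=\tfrac12(\rho\omega'+3\rho'\omega)\chi^2-\rho''\alpha'\chi-(2\rho'q+\rho q')\chi\sin\alpha\cos\alpha .
$$
The last term vanishes by the choice of $\rho$. Since $\rho\omega'+3\rho'\omega=q\Omega'$ and $\rho''=\delta\Omega'$, we get
$$
\widetilde K'=-\tfrac12\kappa\,\Omega'\chi Z .
$$
On the other hand, \eqref{eq:K} and $\kappa'=-\delta\omega\rho$ give $\chi Z'-\chi'Z=-2\delta\widetilde K$. Differentiating this identity,
$$
\chi\big(Z''-q\cos(2\alpha)Z\big)=V\chi Z .
$$
If $\chi\not\equiv0$, its zeros are isolated and \eqref{eq:Z} follows. The case $\chi\equiv0$ is obtained by continuity in the Cauchy data. Formula \eqref{eq:E} follows directly from the first equation of \eqref{eq:system}.
\end{proof}

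Take the solutions of Lemma~\ref{lem:ivp} with $A\ge0$ and $0\le b\le b_1$, where now $b_1=2\delta/k$. Let $z$ be the solution of the linear equation \eqref{eq:Z} with $e^{-kt}z\to1$ at $-\infty$. The proof of Lemma~\ref{lem:ivp} shows that $z$ exists, is unique, and satisfies the same assertions a) and b) as $u$. Comparing behaviour at $-\infty$, we find
\begin{equation}\label{eq:first}
Z=kA(b_1-b)z,\qquad 2\delta a'=\kappa\big(k(b_1-b)z+b\kappa u\big).
\end{equation}
The second identity extends to $A=0$ by continuity. The Wronskian $w=uz'-u'z$ satisfies
$$
w'=Vuz,\qquad w(-\infty)=0 .
$$
Let $\sigma\le+\infty$ be the largest $t$ such that
$$
w>0,\qquad \alpha<\pi,\qquad u>0\qquad\text{on }(-\infty,t).
$$
These inequalities hold near $-\infty$, locally uniformly in $(A,b)$. Before $\sigma$, the quotient $z/u$ increases from $1$, so $z>u>0$. By \eqref{eq:first}, it follows that $a'>0$ and
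\begin{equation}\label{eq:control}
0\le Z,\ \chi,\ Au\le C\alpha'\qquad\text{on }(-\infty,\sigma).
\end{equation}

\begin{lemma}\label{lem:exits}
Every exit at a finite time is strict. If $\sigma\le t_0$, then $w(\sigma)>0$. If $A=0$, then $\sigma$ is finite and $u(\sigma)>0$.
\end{lemma}

\begin{proof}
The second assertion holds because $w'>0$ before $\min\{\sigma,t_0\}$.

For the first, zeros of $u$ are simple, so suppose $u(\sigma)>0$. Then $z(\sigma)>0$. If $\alpha(\sigma)=\pi$, then $\alpha'(\sigma)>0$ by \eqref{eq:first}. If $w(\sigma)=0$, then $\sigma>t_0$, and so $w'(\sigma)<0$.

For $A=0$ we have $u''=qu$ with $q\ge l^2$. Hence $u>0$ and $u'\ge lu$ on $\R$. If $\sigma$ were infinite, then, since $l\ge1$, we would have $w'\le Vu^2\le-c$ for large $t$. This contradicts $w>0$.
\end{proof}

\begin{lemma}\label{lem:large}
There is $A_1>0$ such that $\sigma\le t_0$ whenever $A\ge A_1$ and $0\le b\le b_1$.
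\end{lemma}

\begin{proof}
Suppose that $\sigma>t_0$ along a sequence with $A\to\infty$ and $b\to\bar b$. Put $T=\frac1k\log A$ and
$$
Y=A(uZ'-u'Z),\qquad\text{so that}\qquad Y'=V\,Au\,Z .
$$
We evaluate $\E$ and $Y$ in two ways.

Since $k\ge2$, we can fix $t_*\le t_0$ such that $q\ge3$ for $t\le t_*$. On $(-\infty,t_*]$, the function $y=\pi-\alpha$ is positive and decreasing. By Lemma~\ref{lem:ivp}~b), there is a fixed $L$ such that $y(L-T)\le1/2$ for large $A$. On $[L-T,t_*]$ we then have
$$
y''=q\sin y\cos y+\omega\chi\ge\tfrac94\,y .
$$
As $y'(t_*)\le0$, the quotient of $y$ by $\cosh\frac32(t_*-t)$ is nonincreasing on this interval. Convexity also gives $\alpha'(t)\le y(t-1)$ for $t\ge L+1-T$. Using Lemma~\ref{lem:ivp}~b) for earlier times, we conclude that
\begin{equation}\label{eq:decay}
y+\alpha'\le C\min\{1,e^{-\frac32(t+T)}\},\qquad t\le t_* .
\end{equation}
By \eqref{eq:control}, $Au$ and $Z$ are $O(e^{-3T/2})$ on $[t_*-2,t_*]$. They solve linear equations with bounded coefficients, so the same bound holds for their derivatives at $t_*-1$. Therefore
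\begin{equation}\label{eq:small}
\E(t_*-1)=O(e^{-3T}),\qquad Y(t_*-1)=O(e^{-3T}).
\end{equation}

Next, integrate $\E'$ and $Y'$ from $-\infty$ to $t_*-1$, multiply by $e^{2T}$, and translate the variable by $T$. We have $\Omega+|V|\le C\omega\le Ce^{2t}$. So, by \eqref{eq:E}, \eqref{eq:control} and \eqref{eq:decay}, the resulting integrands are bounded by $Ce^{2t}\min\{1,e^{-3t}\}$, which is integrable. The translates of $Au$, $\kappa\chi$ and $Z$ converge to
$$
\sin\alpha_*,\qquad k\bar b\sin\alpha_*,\qquad k(b_1-\bar b)\sin\alpha_* ,
$$
respectively. Put $I=\int_\R e^{2t}\sin^2\alpha_*\,dt>0$. Dominated convergence gives
$$
e^{2T}\E(t_*-1)\to\frac{b_1(b_1-2\bar b)}{2\delta}\,I,\qquad
e^{2T}Y(t_*-1)\to\frac{2\delta(b_1-\bar b)}{k}\,I .
$$
By \eqref{eq:small}, both limits vanish. Hence $b_1=2\bar b$ and $b_1=\bar b$, which is impossible since $b_1>0$.
\end{proof}

These two lemmas give a solution which never exits.

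\begin{theorem}\label{thm:hopf}
For all integers $k>l\ge1$, there is a profile $\alpha:\R\to(0,\pi)$, with $\alpha'>0$, $\alpha(-\infty)=0$ and $\alpha(+\infty)=\pi$, such that $\phi_\alpha:\s^3\to\s^2$ is a smooth proper biharmonic map. It has Hopf invariant $\pm kl$ and is a submersion away from two great circles.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ is finite on the whole rectangle $[0,A_1]\times[0,b_1]$. By Lemma~\ref{lem:exits},
$$
p_1=w(\sigma),\qquad p_2=\pi-\alpha(\sigma),\qquad p_3=u(\sigma)
$$
are continuous and nonnegative, with zero product. We examine the four sides in turn.
\begin{itemize}
\item[a)] On $A=A_1$, Lemmas~\ref{lem:exits} and~\ref{lem:large} give $p_1>0$.
\item[b)] On $b=b_1$ we have $Z\equiv0$. If $A>0$, then \eqref{eq:E} gives $\E<0$, so $\sin\alpha$ never vanishes. Thus $p_2>0$, and this also holds for $A=0$.
\item[c)] On $A=0$, Lemma~\ref{lem:exits} gives $p_2p_3>0$.
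\item[d)] On $b=0$ we have $\chi\equiv0$. If $A>0$, then \eqref{eq:E} gives $\E>0$, so $\alpha'>0$ and $z=a'/\kappa>0$ everywhere. At a zero of $u$ we then have $w=-u'z\neq0$. Thus $p_1+p_3>0$, and this also holds for $A=0$.
\end{itemize}
By Lemma~\ref{lem:top}, there is a solution with $\alpha=\pi$ and $u=w=0$ at $\sigma$. Then $A>0$, and $w=-u'z$ gives $z(\sigma)=0$. Both $u'(\sigma)$ and $z'(\sigma)$ are negative, so differentiating \eqref{eq:first} yields $\alpha''(\sigma)<0$. But \eqref{eq:system} gives $\alpha''(\sigma)=0$, a contradiction.

Hence $\sigma=+\infty$ for some $(A,b)$. Here $A>0$, by Lemma~\ref{lem:exits}. Also $b>0$: otherwise $\E$ would be positive and increasing, and $\alpha$ would be unbounded. So $\chi>0$, and $\alpha$ increases to a limit $\alpha_\infty\in(0,\pi]$.

By \eqref{eq:E}, $\E'\le C\omega(\E+1)$, so $\alpha'$ is bounded. By \eqref{eq:control} and \eqref{eq:system}, $\chi$ and $\alpha''$ are bounded too. Therefore $\alpha'\to0$, and then $\chi\to0$, at $+\infty$. The first equation of \eqref{eq:system} now gives $\sin\alpha_\infty\cos\alpha_\infty=0$. If $\alpha_\infty=\pi/2$, then $u''\le-u/2$ for large $t$, and $u$ would have a zero. Thus $\alpha_\infty=\pi$, and Lemma~\ref{lem:ivp}~c) applies.

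Finally, $\phi_\alpha$ has rank two wherever $\alpha'\sin\alpha\ne0$, that is, for all finite $t$.
\end{proof}

Combining the two constructions, we reach all of $\pi_3(\s^2)$.

\begin{theorem}\label{thm:pi3}
Every homotopy class of maps $\s^3\to\s^2$ contains a smooth proper biharmonic map, for the round metrics.
\end{theorem}

\begin{proof}
The classes are indexed by the Hopf invariant $H\in\mathbb Z$, whose sign can be changed by a reflection of $\s^3$. For $|H|\ge2$, apply Theorem~\ref{thm:hopf} with $(k,l)=(|H|,1)$.

For $k=l=1$, the system \eqref{eq:system} on $\s^3$ is the system on $\s^2$ with $\omega$ divided by $4$. So if $(\alpha,\chi)$ is one of the two solutions of Theorem~\ref{thm:pi2} for $k=1$, then $(\alpha,4\chi)$ is a solution on $\s^3$. By Lemma~\ref{lem:ivp}~c), these give proper biharmonic maps with $H=0$ and $H=\pm1$.
\end{proof}

\begin{remark}\label{rem:inf}
None of these maps minimizes the bienergy in its homotopy class. On $\s^3$, the profiles with $\alpha'=\kappa\sin\alpha$ and $0<\alpha<\pi$ define smooth maps of Hopf invariant $\pm kl$, for which $\chi=\delta\kappa^{-1}\sin\alpha$. Their bienergy $2\pi^2\int\omega\chi^2\,dt$ tends to zero as $\alpha(0)\to0$, by dominated convergence. The remaining classes, on $\s^3$ and on $\s^2$, contain harmonic maps. Our argument does not decide whether a harmonic map $\s^3\to\s^2$ exists when $|H|$ is not a square.
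\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} P.~Baird and J.~Eells, \emph{A conservation law for harmonic maps}, Geometry Symposium, Utrecht 1980, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{EL} J.~Eells and L.~Lemaire, \emph{Selected topics in harmonic maps}, CBMS Regional Conf. Ser. in Math. 50, Amer. Math. Soc., 1983.

\bibitem{ER} J.~Eells and A.~Ratto, \emph{Harmonic maps and minimal immersions with symmetries}, Ann. of Math. Stud. 130, Princeton Univ. Press, 1993.

\bibitem{GZ} A.~Gastel and F.~Zorn, \emph{Biharmonic maps of cohomogeneity one between spheres}, J. Math. Anal. Appl. 387 (2012), 384--399.

\bibitem{J} G.~Y.~Jiang, \emph{The conservation law for 2-harmonic maps between Riemannian manifolds}, Acta Math. Sinica 30 (1987), 220--225.

\bibitem{LMO} E.~Loubeau, S.~Montaldo and C.~Oniciuc, \emph{The stress-energy tensor for biharmonic maps}, Math. Z. 259 (2008), 503--524.

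\bibitem{MS} J.~B.~McLeod and J.~Serrin, \emph{The existence of similar solutions for some laminar boundary layer problems}, Arch. Rational Mech. Anal. 31 (1968), 288--303.

\bibitem{MOR} S.~Montaldo, C.~Oniciuc and A.~Ratto, \emph{Rotationally symmetric biharmonic maps between models}, J. Math. Anal. Appl. 431 (2015), 494--508.

\bibitem{MR} S.~Montaldo and A.~Ratto, \emph{A general approach to equivariant biharmonic maps}, Mediterr. J. Math. 10 (2013), 1127--1139.

\bibitem{S} R.~T.~Smith, \emph{Harmonic mappings of spheres}, Amer. J. Math. 97 (1975), 364--385.

\bibitem{WOY} Z.-P.~Wang, Y.-L.~Ou and H.-C.~Yang, \emph{Biharmonic maps from a 2-sphere}, J. Geom. Phys. 77 (2014), 86--96.

\bibitem{W} T.~Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.

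\end{thebibliography}

\end{document}
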